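# Cartan tori in outer automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Cartan subalgebra of a C\*-algebra $A$. Theorems of Cuntz, Conti–Hong–Szymański and Komura show that the automorphisms fixing $D$ pointwise form a maximal abelian subgroup of $\operatorname{Aut}(A)$, under mild hypotheses. We determine what happens in $\operatorname{Out}(A)$. For every separable simple $A$, the image of this group has abelian centralizer, and the only obstruction to its being maximal abelian lies in $\check H^2(\widehat D;\mathbb Z)$. The image determines $D$ up to local inner conjugacy, and so do the central sequences of $D$. For Cuntz algebras and finite graphs with Condition (L), the outer Weyl group is the normalizer of the image modulo the image. No amenability is assumed.

## 1. Introduction

Throughout, $A$ is a separable C\*-algebra, and inner automorphisms are those implemented by unitary multipliers. For a Cartan subalgebra $D=C_0(X)$ with Weyl groupoid $G$, put
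$$T_D=\{\lambda\in\operatorname{Aut}(A):\lambda|_D=\mathrm{id}\},\qquad \operatorname{Aut}(A;D)=\{\alpha\in\operatorname{Aut}(A):\alpha(D)=D\}.$$
The *Weyl group* is $\operatorname{Aut}(A;D)/T_D$. Let $\overline T_D$ be the image of $T_D$ in $\operatorname{Out}(A)$. Write $Z(\overline T_D)$ and $N(\overline T_D)$ for its centralizer and normalizer in $\operatorname{Out}(A)$.

### Known results

Cuntz [Cu] proved that for the diagonal of $\mathcal O_n$ the group $T_D$ is maximal abelian in $\operatorname{Aut}(\mathcal O_n)$, with normalizer $\operatorname{Aut}(\mathcal O_n;D)$. Conti, Hong and Szymański [CHS1] extended this to graph algebras. The most general results are two main theorems of Komura [K1], for $A=C^*_r(G)$ with $G$ effective:

* $T_D$ is maximal abelian in $\operatorname{Aut}(A)$ if every nonempty open subset of $X$ contains the source of a non-unit arrow.
* The Weyl group is countable and discrete if $G$ is *expansive*. This means that finitely many compact open bisections generate, under products and inverses, a basis of $G$.

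In [K2] Komura describes these groups for twisted groupoids. In particular, $T_D$ consists of the automorphisms $\lambda_c(a)(\gamma)=c(\gamma)a(\gamma)$, where $c\colon G\to\mathbb T$ is a continuous cocycle. Thus $\overline T_D$ is the group of cocycles modulo coboundaries.

Less is known in $\operatorname{Out}(A)$. For $\mathcal O_n$, the image of $\operatorname{Aut}(\mathcal O_n;D)$ is a non-normal subgroup, and it is the semidirect product of $\overline T_D$ and the outer Weyl group of [CHS2]. See [CHS3], where the splitting is attributed to Matsumoto. To my knowledge, $Z(\overline T_D)$ and $N(\overline T_D)$ had not been determined even for $\mathcal O_2$. The proofs in $\operatorname{Aut}(A)$ recover $D$ as the fixed point algebra of $T_D$, and this has no meaning modulo inner automorphisms.

### New results

We treat all simple algebras, and also non-simple ones under the following condition.

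**(S)** For every $\gamma\in G\setminus X$ there is a continuous cocycle $c\colon G\to\mathbb T$ with $c(\gamma)\ne1$.

Coboundaries detect arrows with $r\gamma\neq s\gamma$, so (S) concerns only the isotropy. It holds for principal groupoids. It also holds whenever $G$ has a continuous cocycle into a discrete abelian group that is injective on each isotropy group. This covers graphs, higher-rank graphs, Deaconu–Renault systems and actions of abelian groups.

For $\alpha\in\operatorname{Aut}(A)$ put
$$\mathcal L_\alpha=\{w\in A:\alpha(d)w=wd\text{ for all }d\in D\}.$$
Then $w^*w\in D$ for $w\in\mathcal L_\alpha$. Call $\alpha$ *locally inner on $D$* if these functions $w^*w$ have no common zero in $X$.

**Theorem A.** *Suppose that $A$ is simple, or that $A$ is prime and $D$ satisfies (S). Then $Z(\overline T_D)$ consists exactly of the classes of automorphisms that are locally inner on $D$. This group is abelian, and there is an exact sequence*
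$$1\longrightarrow\overline T_D\longrightarrow Z(\overline T_D)\longrightarrow\check H^2(X;\mathbb Z).$$
*Hence $\overline T_D$ lies in a unique maximal abelian subgroup of $\operatorname{Out}(A)$. If $\check H^2(X;\mathbb Z)=0$, for example if $\dim X\le1$, then $\overline T_D$ is itself maximal abelian in $\operatorname{Out}(A)$.*

The proof rests on a conjugacy theorem for two Cartan subalgebras $D_i=C_0(X_i)$ of $A$, with groupoids $G_i$ and conditional expectations $E_i$.

An *intertwiner* is an element $v\in A$ with $vD_1v^*\subset D_2$ and $v^*D_2v\subset D_1$. Then $v^*v\in D_1$ and $vv^*\in D_2$. We call $D_1,D_2$ *locally inner conjugate* if, as $v$ ranges over the intertwiners, neither the functions $v^*v$ nor the functions $vv^*$ have a common zero.

A *central sequence* is a bounded sequence $(h_n)$ with $\|[h_n,a]\|\to0$ for all $a\in A$. Write $h_n\sim k_n$ if $\|(h_n-k_n)a\|\to0$ for all $a\in A$. We say that $D_1,D_2$ *have the same central sequences* if $h_n\sim E_2(h_n)$ for every central sequence in $D_1$, and symmetrically.

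**Theorem B.** *Consider the conditions*

(a) $\overline T_{D_1}=\overline T_{D_2}$;

(b) *$D_1$ and $D_2$ have the same central sequences;*

(c) *$D_1$ and $D_2$ are locally inner conjugate.*

*If $A$ is simple, then* (a) ⇒ (b) ⇔ (c). *If both $D_i$ satisfy (S), then* (a) ⇒ (c). *If $\check H^2(X_i;\mathbb Z)=0$ for $i=1,2$, then* (c) ⇒ (a).

**Theorem C.**

1. *Let $\mathcal E$ be a finite graph with Condition (L), and let $D$ be the diagonal of $A=C^*(\mathcal E)$. Then $N(\overline T_D)$ is the image of $\operatorname{Aut}(A;D)$. So $N(\overline T_D)/\overline T_D$ is the outer Weyl group, that is, the Weyl group modulo the classes of inner automorphisms preserving $D$. If $A$ is simple, every Cartan subalgebra with the same central sequences as $D$ is unitarily conjugate to $D$.*
2. *Let $A$ be unital and $G$ expansive. If $A$ is simple or (S) holds, then $N(\overline T_D)/\overline T_D$ is countable.*

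Theorems A and C(2) lift Komura's maximality and countability theorems from $\operatorname{Aut}$ to $\operatorname{Out}$, and they allow twists. Apart from separability, the hypotheses of Theorem A that are absent from [K1] are shown in Section 9 to be needed.

The use of central sequences to study centralizers in $\operatorname{Out}$ goes back to Connes [Co]. Comparing two atomic bases through matrix entries is an idea from the rigidity theory of Roe algebras [SW, WW], and the use of slowly varying functions is inspired by [ST].

## 2. Preliminaries

By Renault's theorem [R], $A=C^*_r(G,\Sigma)$ for a twist $\Sigma$ over a second countable, locally compact, Hausdorff, étale groupoid $G$ with clopen unit space $X$. Call a point *free* if its isotropy is trivial. The free points form a dense $G_\delta$ whose complement is $\sigma$-compact. If $A$ is simple then $G$ is minimal. If $A$ is prime then $G$ is topologically transitive, and by Baire's theorem it has a dense free orbit.

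Elements of $A$ are continuous sections, vanishing at infinity, of a Hermitian line bundle over $G$. Every compactly supported continuous section belongs to $A$. The faithful expectation $E\colon A\to D$ is restriction to $X$. Put $\omega_x(a)=E(a)(x)$. Inner products are linear in the second variable.

Call $n\in A$ *elementary* if it has compact support inside an open bisection. Elementary elements normalize $D$ and span a dense subspace, and their norm is the supremum norm. We use the following standard facts.

**(F1)** Let $n$ be elementary. For $d\in D$ there is $d'\in D$ with $dn=nd'$ and $n^*d=d'n^*$. If $n(\gamma)\ne0$, then $\omega_{s\gamma}(n^*an)=|n(\gamma)|^2\omega_{r\gamma}(a)$.

**(F2)** A bounded sequence $(h_n)$ in $D$ is central if $h_n\circ r-h_n\circ s\to0$ uniformly on compact subsets of $G$. This is checked on elementary elements.

**(F3)** Regard bounded Borel functions on $X$ as elements of $D^{**}\subset A^{**}$, and extend maps normally to biduals without changing notation. Put $p_x=1_{\{x\}}$. If $n$ is elementary, then $np_x$ is zero or a multiple of a partial isometry from $p_x$ to $p_{r\gamma}$, where $s\gamma=x$ and $n(\gamma)\neq0$. So the central support of $p_x$ is
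$$z_x=\sum_{x'\in Gx}p_{x'},$$
where $Gx$ is the orbit of $x$.

If $x$ is free, then $p_xap_x=\omega_x(a)p_x$ for $a\in A$. Hence $\omega_x$ is the only state extending evaluation at $x$, and $z_xA^{**}\cong B(\ell^2(Gx))$. In this representation the $p_{x'}$ are the coordinate projections. The entry of $a$ at $(r\gamma,s\gamma)$ is $a(\gamma)$, once the fibres of the line bundle are suitably identified with $\mathbb C$.

## 3. Central sequences

**Lemma 1.**

(i) *If $\overline T_{D_1}\subset\overline T_{D_2}$, then $h_n\sim E_2(h_n)$ for every central sequence in $D_1$.*

(ii) *If $A$ is prime and $[\alpha]\in Z(\overline T_D)$, then $h_n\sim\alpha(h_n)$ for every central sequence in $D$.*

*Proof.* We may assume that the $h_n$ are self-adjoint contractions. Put $g_n=(1-h_n^2/16)^{1/2}+ih_n/4$. These unitaries form a central sequence, and $\|g_n-1\|\le1/2$. Replacing $h_n$ by $-h_n$ replaces $g_n$ by $g_n^*$, so it suffices to prove the assertions for $g_n$.

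The unitary group $\mathcal U$ of $M(A)$ is Polish in the strict topology. The Polish group $\operatorname{Aut}(A)$ acts continuously on it, and each $T_D$ is closed in $\operatorname{Aut}(A)$. A continuous surjective homomorphism of Polish groups is open [BK, Theorem 1.2.6], so sequences tending to the identity lift to such sequences.

(i) The group
$$P=\{(u,\lambda)\in\mathcal U\rtimes T_{D_1}:\operatorname{Ad}u\circ\lambda\in T_{D_2}\}\tag{1}$$
is closed, and it maps onto $T_{D_1}$. Since $\operatorname{Ad}g_n\to\mathrm{id}$, there are $u_n\to1$ strictly such that $u_ng_n$ commutes with $D_2$. Thus $u_ng_nd\in D_2$ for $d\in D_2$. Centrality gives $u_ng_n\sim g_n$, so $\operatorname{dist}(g_nd,D_2)\to0$. Therefore $\|(g_n-E_2(g_n))d\|\to0$. This suffices because $D_2$ contains an approximate unit of $A$.

(ii) Argue in the same way with the closed subgroup $\{(u,\lambda):\operatorname{Ad}u\circ\lambda=\alpha\lambda\alpha^{-1}\}$ of $\mathcal U\rtimes T_D$. We obtain $u_n\to1$ with $\operatorname{Ad}\alpha(g_n)=\operatorname{Ad}(u_ng_n)$. The centre of $M(A)$ is trivial, so $\alpha(g_n)\sim\zeta_ng_n$ for some $\zeta_n\in\mathbb T$. Iterating gives $\alpha^k(g_n)\sim\zeta_n^kg_n$. As $\|g_n-1\|\le 1/2$, every limit point $\zeta$ of $(\zeta_n)$ satisfies $|\zeta^k-1|\le1$ for all $k\geq 1$. Hence $\zeta=1$. ∎

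For $C\subset G$, call $J\subset X$ *$C$-separated* if no arrow of $C$ joins two distinct points of $J$.

**Lemma 2.** *Let $\Theta\colon D\to A$ be bounded and linear, with $h_n\sim\Theta(h_n)$ for all central sequences in $D$. Given $a\in A$ and $\varepsilon>0$, there are a compact set $C\subset G\setminus X$ and functions $h_y\colon X\to[0,1]$, for $y\in X$, with the following properties.*

(i) *$h_y(y)=1$, and $h_y$ is supported in $\{y\}\cup r(C\cap s^{-1}(y))$. In particular the supports have uniformly bounded finite cardinality.*

(ii) *If $J$ is finite and $C$-separated, then the $h_y$ with $y\in J$ have disjoint supports. Moreover $\|ah-\Theta(h)a\|\le\varepsilon$ whenever $h=\sum_{y\in J}g(y)h_y$ with $|g|\le1$.*

*Proof.* There are a compact symmetric set $K\subset G$ and $N\in\mathbb N$ such that, for $h\in D$ with $0\le h\le1$,
$$\sup_K|h\circ r-h\circ s|\le1/N\quad\Longrightarrow\quad\|ah-\Theta(h)a\|\le\varepsilon/4.\tag{2}$$
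Otherwise an exhaustion of $G$ and (F2) would give a central sequence contradicting the hypothesis.

Choose $\psi\in C_c(G,[0,1])$ equal to $1$ on $K$, as a maximum of finitely many continuous functions with compact supports in open bisections. For $f\colon X\to[0,1]$ define
$$Lf(x)=\max\bigl(\{f(x)\}\cup\{\psi(\gamma)f(s\gamma):r\gamma=x\}\bigr),\qquad Bf=\frac1N\sum_{j=0}^{N-1}L^jf.$$
The map $L$ preserves $C_c(X,[0,1])$. It commutes with pointwise limits, finite maxima, and multiplication by constants in $[0,1]$. For $\gamma\in K$ we have $L^jf(s\gamma)\le L^{j+1}f(r\gamma)$. Summing over $j$ and using the symmetry of $K$ gives $|Bf(r\gamma)-Bf(s\gamma)|\le1/N$.

Put $h_y=B1_{\{y\}}$. Take a compact symmetric $S\supset\operatorname{supp}\psi$ and put $C=(S\cup S^2\cup\dots\cup S^{2N})\setminus X$. Then (i) and the disjointness in (ii) are immediate.

For $g\colon J\to[0,1]$, disjointness gives $B(g1_J)=\sum g(y)h_y$. Choose $f_n\in C_c(X,[0,1])$ converging pointwise to $g1_J$. Then $Bf_n\to B(g1_J)$ pointwise, hence $\sigma$-weakly. So the bound in (2) passes to $B(g1_J)$. A general $g$ has the form $g_1-g_2+ig_3-ig_4$ with $0\le g_j\le1$. ∎

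## 4. Two bases in one representation

In Sections 4 and 5 we assume that $D_1$ and $D_2$ have the same central sequences. The letter $y$ denotes points of $X_1$, and $x$ denotes points of $X_2$.

**Lemma 3.** *There are dense invariant sets $O_i\subset X_i$ of free points and a faithful representation $A\subset B(H)$ with the following property. For each $i=1,2$, the representation is the direct sum of the representations in (F3), one for each orbit in $O_i$.*

*Proof.* We first show that for each free $y$ there is some $x$ with $z_x=z_y$. Choose $d\in D_2$ with $0\le d\le1$ and $\|dp_y\|>3/4$. Apply Lemma 2 with $\Theta=E_2$, $a=d$ and $\varepsilon=1/4$. The positive element $m=E_2(h_y)d\in D_2^{**}$ is within $1/4$ of $dh_y$. The latter is a finite rank element of $z_yA^{**}$ of norm greater than $3/4$.

So $q=1_{[1/2,\infty)}(m)$ is nonzero and $q\le z_y$. It has finite rank, because $dh_y$ is injective on its range. Thus $qD_2^{**}$ is finite dimensional and contains some $p_x$. Since $z_y$ is a minimal central projection, $z_x=z_y$. The same holds with $D_1$ and $D_2$ exchanged.

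Let $Y_0$ be the invariant set of all $y$ such that $z_y=z_x$ for some free $x$. If a positive $d\in D_1$ vanishes on $Y_0$, then $dz_x=0$ for every free $x$. This gives $E_2(d)=0$, so $d=0$. Hence $Y_0$ is dense.

Write the set of non-free points of $X_2$ as a union of compact sets $F_n$. The function $y\mapsto\omega_y(1_{F_n})$ is an infimum of continuous functions. So
$$Y=\{y:\omega_y(1_{F_n})=0\text{ for all }n\}$$
is a $G_\delta$. If $z_y=z_x$, then the probability measure $\omega_y|_{D_2}$ is concentrated on the orbit of $x$. It follows that $Y_0\subset Y$, and that every free point of $Y$ lies in $Y_0$. By Baire's theorem, the set $O_1$ of free points of $Y_0$ is dense.

Define $O_2$ symmetrically. Then $\{z_y:y\in O_1\}=\{z_x:x\in O_2\}$. Take the direct sum of one irreducible representation for each of these central projections. It is faithful because $O_1$ is dense. ∎

Let $(e_y)_{y\in O_1}$ and $(f_x)_{x\in O_2}$ be the resulting orthonormal bases of $H$. The commutants of $D_1$ and $D_2$ in $B(H)$ are the respective diagonal algebras. For an operator $t$ write $t_{xy}=\langle f_x,te_y\rangle$. For $I\subset X_2$ and $J\subset X_1$, let $1_I$ and $1_J$ be the corresponding diagonal projections.

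Call a matrix *monomial* if each row and each column has at most one nonzero entry. Its norm is then the supremum of the moduli of its entries. Let $\mathcal M$ be the set of $t\in B(H)$ such that $(t_{xy})$ is monomial. Since the $D_i$ are maximal abelian, *every element of $A\cap\mathcal M$ is an intertwiner*.

**Lemma 4.** *Let $a\in A$ and $\varepsilon>0$. Write the matrix $(a_{xy})$ as $a'+a''$, where $a'$ consists of the entries of modulus greater than $\varepsilon$. There are compact sets $C_i\subset G_i\setminus X_i$ such that*
$$1_Ia'1_J\text{ is monomial}\qquad\text{and}\qquad\|1_Ia''1_J\|\le2\varepsilon$$
*whenever $J\subset O_1$ is $C_1$-separated and $I\subset O_2$ is $C_2$-separated.*

*Proof.* Put $\delta=\varepsilon/10$. Obtain $C_1$ and $(h_y)$ from Lemma 2 applied to $E_2,a,\delta$. Obtain $C_2$ from Lemma 2 applied to $E_1,a^*,\delta$. It suffices to treat finite nonempty $I$ and $J$.

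Put $t=1_Ia1_J$ and $k(x,y)=\langle f_x,h_yf_x\rangle\ge0$. Then $\sum_{y\in J}k(x,y)\le1$. For $g\in\mathbb T^J$, the contraction $\Psi(g)=E_2(\sum g(y)h_y)$ is diagonal in the basis $(f_x)$, with entries $\sum_yk(x,y)g(y)$. Lemma 2 gives
$$\|tg-\Psi(g)t\|\le\delta.\tag{3}$$
Using (3) for $g$ and $\bar g$, we get $\|t-|\Psi(g)|^2t\|\le2\delta$. Integrating over $\mathbb T^J$ gives
$$\|(1-q)t\|\le2\delta,\qquad\text{where } q(x)=\sum_{y\in J}k(x,y)^2.$$

Let $\vartheta(x)\in J$ maximize $k(x,\cdot)$. Then $q(x)\le k(x,\vartheta(x))$, so
$$|\Psi(g)(x)-g(\vartheta(x))|\le2\bigl(1-k(x,\vartheta(x))\bigr)\le2(1-q(x)).$$
Together with (3), this gives $\|t-(g\circ\vartheta)t\bar g\|\le5\delta$.

The map $R(b)=\int(g\circ\vartheta)b\bar g\,dg$ is a contraction on $I\times J$ matrices. It deletes exactly the entries with $y\ne\vartheta(x)$, and $\|t-R(t)\|\le5\delta$. Symmetrically, there is a contraction $R'$ that keeps one position in each column and satisfies $\|t-R'(t)\|\le5\delta$.

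So $RR'(t)$ is a monomial matrix obtained by deleting entries of $t$, and $\|t-RR'(t)\|\le\varepsilon$. Every deleted entry has modulus at most $\varepsilon$, so $1_Ia'1_J$ is monomial. Finally, $1_Ia''1_J$ is the sum of $t-RR'(t)$ and a monomial matrix of norm at most $\varepsilon$. ∎

## 5. Construction of intertwiners

For $\varepsilon>0$ put
$$Y_\varepsilon=\{y\in X_1:\ \operatorname{dist}(b,\mathcal M)<\varepsilon\,\omega_y(b^*b)^{1/2}\text{ for some }b\in A\}.$$

**Lemma 5.** *If $A$ is simple, then $Y_\varepsilon=X_1$ for all $\varepsilon>0$.*

*Proof.* The set $Y_\varepsilon$ is open. It is invariant by (F1): replace $b$ by $bn$, where $n$ is elementary for $D_1$ with $\|n\|=|n(\gamma)|=1$, and note that $\mathcal Mn\subset\mathcal M$. By minimality, it remains to show that $Y_\varepsilon$ is nonempty.

Fix $y\in O_1$, $x\in O_2$ and $a\in A$ with $\mu=|a_{xy}|>0$. Given $\varepsilon$, take $C_1,C_2$ from Lemma 4. As $y$ is free, $(y,y)$ lies outside the compact set $(r,s)(C_1)$. So $y$ has a $C_1$-separated neighbourhood. Likewise $x$ has a $C_2$-separated neighbourhood.

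Choose positive contractions $\rho\in D_1$ and $\sigma\in D_2$ supported in these neighbourhoods, with $\rho(y)=\sigma(x)=1$. Then $b=\sigma a\rho$ satisfies $\operatorname{dist}(b,\mathcal M)\le2\varepsilon$ and $\omega_y(b^*b)\ge\mu^2$. Thus $y\in Y_{3\varepsilon/\mu}$, and $\mu$ does not depend on $\varepsilon$. ∎

**Lemma 6.** *If $\overline T_{D_1}=\overline T_{D_2}$ and both $D_i$ satisfy (S), then $Y_\varepsilon=X_1$ for all $\varepsilon>0$.*

*Proof.* **Step 1: characters.** Choose one basis vector $e_y$ in each irreducible summand of $H$. Each $\lambda\in T_{D_1}$ fixes $\omega_y$, by (F3). So $V_\lambda ae_y=\lambda(a)e_y$ defines a unitary representation of $T_{D_1}$ with $\operatorname{Ad}V_\lambda=\lambda$ on $A$.

Let $P$ be the group (1), now regarded as discrete. For $p=(u,\lambda)\in P$ put $V_1(p)=V_\lambda$ and $V_2(p)=uV_\lambda$. Both are representations of $P$, and $p\mapsto\operatorname{Ad}V_i(p)$ maps $P$ onto $T_{D_i}$. Since $V_i(p)$ commutes with $D_i$,
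$$V_1(p)e_y=\eta_y(p)e_y,\qquad V_2(p)f_x=\xi_x(p)f_x,$$
where $\eta_y,\xi_x$ belong to the compact abelian group $Q=\operatorname{Hom}(P,\mathbb T)$. For $a\in A$,
$$\bigl(u\lambda(a)\bigr)_{xy}=(\xi_x\eta_y^{-1})(p)\,a_{xy}.\tag{4}$$

**Step 2: large entries.** Fix $y_0\in X_1$, and fix $a\in D_1$ equal to $1$ near $y_0$. Apply Lemma 2 to $E_2,a,1/2$. Let $N$ bound the cardinalities of the supports of the $h_y$, and put $k(x,y)=\langle f_x,h_yf_x\rangle\in[0,1]$. Then $\sum_xk(x,y)=\operatorname{Tr}h_y\le N$. For $y\in O_1$ near $y_0$ we have $ah_ye_y=e_y$, so
$$\tfrac14\le\|E_2(h_y)ae_y\|^2=\sum_xk(x,y)^2|a_{xy}|^2\le N\max_x|a_{xy}|^2.$$
Put $\mu=1/(2\sqrt N)$. There is therefore a net $(x_i,y_i)$ in $O_2\times O_1$ such that $y_i\to y_0$, $|a_{x_iy_i}|\ge\mu$, and $\xi_{x_i}\eta_{y_i}^{-1}$ converges to some $\chi\in Q$.

**Step 3: separation.** Given $\varepsilon$, take $C_1,C_2$ and $a=a'+a''$ from Lemma 4. By (S) and compactness, there are cocycles $c_1,\dots,c_l$ on $G_1$ such that $\max_j|c_j-1|$ is bounded away from zero on $C_1$. Choose $p_j\in P$ with $\operatorname{Ad}V_1(p_j)=\lambda_{c_j}$. Then $(\eta_{r\gamma}\eta_{s\gamma}^{-1})(p_j)=c_j(\gamma)$ for arrows $\gamma$ over $O_1$. The same argument applies to $C_2$ and $\xi$.

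Hence there is an open symmetric neighbourhood $W$ of $1$ in $Q$ such that
$$\eta_y\eta_{y'}^{-1}\in W^4\Rightarrow\{y,y'\}\text{ is $C_1$-separated},\qquad \xi_x\xi_{x'}^{-1}\in W^4\Rightarrow\{x,x'\}\text{ is $C_2$-separated}.\tag{5}$$

**Step 4: averaging.** Write $|\cdot|$ for Haar measure on $Q$, and put $F(q)=|qW\cap W|/|W|$. This continuous function vanishes off $W^2$, has an absolutely convergent Fourier series, and satisfies $F(1)=1$. For a matrix $t$ define
$$\Lambda(t)_{xy}=F(\chi^{-1}\xi_x\eta_y^{-1})\,t_{xy}.$$
Every character of $Q$ is evaluation at an element of $P$. So (4) shows that $b=\Lambda(a)$ belongs to $A$. Moreover $\omega_{y_0}(b^*b)=\lim\|be_{y_i}\|^2\ge\mu^2$.

By (5) and Lemma 4, $\Lambda(a')$ cannot have two nonzero entries in one row or column. Thus $\Lambda(a')\in\mathcal M$.

For $q\in Q$, the sets $I_q=\{x:\chi^{-1}\xi_x\in qW\}$ and $J_q=\{y:\eta_y\in qW\}$ are separated, by (5). Entrywise,
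$$\Lambda(a'')=\frac1{|W|}\int_Q1_{I_q}a''1_{J_q}\,dq.$$
Let $\zeta$ and $\zeta'$ be finite linear combinations of the $f_x$ and of the $e_y$ respectively. Lemma 4 and the Cauchy–Schwarz inequality give
$$|\langle\zeta,\Lambda(a'')\zeta'\rangle|\le\frac{2\varepsilon}{|W|}\int_Q\|1_{I_q}\zeta\|\,\|1_{J_q}\zeta'\|\,dq\le2\varepsilon\|\zeta\|\|\zeta'\|.$$
So $\operatorname{dist}(b,\mathcal M)\le2\varepsilon$ and $y_0\in Y_{3\varepsilon/\mu}$. Again $\mu$ does not depend on $\varepsilon$. ∎

**Lemma 7.** *Suppose that $Y_\varepsilon=X_1$ for all $\varepsilon>0$. Then for each $y_0\in X_1$ there is an intertwiner $t$ with $(t^*t)(y_0)>0$.*

*Proof.* A *$\delta$-chart* is a triple $(b,w,U)$, with $b\in A$, $w\in\mathcal M$ and $U\subset X_1$ open and relatively compact, such that
$$\|b-w\|\le\delta,\qquad\|w\|\le1,\qquad\|we_y\|=1\quad(y\in U\cap O_1).$$

Every point $y_1$ lies in a $\delta$-chart for each $\delta\in(0,1)$. To see this, take $b_0\in A$ and $w_0\in\mathcal M$ with $\omega_{y_1}(b_0^*b_0)=1$ and $\|b_0-w_0\|<\delta/3$. On a neighbourhood of $y_1$ we have $\bigl|\|w_0e_y\|-1\bigr|<2\delta/3$. Replace $w_0$ by its polar part. Then multiply both operators on the right by a positive contraction in $D_1$ that is supported in this neighbourhood and equals $1$ near $y_1$.

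Fix a $0.01$-chart $(a,v,U)$ with $y_0\in U$. Define an injection $\theta\colon U\cap O_1\to O_2$ by $ve_y\in\mathbb Tf_{\theta y}$. Choose $\rho\in C_c(U,[0,1])$ with $\rho(y_0)=1$. Define $t\in\mathcal M$ by
$$te_y=\rho(y)\,a_{\theta y,y}\,f_{\theta y}\quad(y\in U\cap O_1),\qquad te_y=0\quad(y\in O_1\setminus U).$$
Since $|a_{\theta y,y}|\ge0.99$, it suffices to prove that $t\in A$.

**Step 1: $\theta$ extends to a homeomorphism of $\overline U$ onto a compact subset of $X_2$.** For contractions $d_i\in D_i$ and $x=\theta y$ we have
$$|E_1(a^*d_2a)(y)-d_2(x)|\le0.03,\qquad|E_2(ad_1a^*)(x)-d_1(y)|\le0.03.$$
Taking $d_1=1$ on $U$ shows that the range of $\theta$ is relatively compact. So the graph of $\theta$ has compact closure, and the inequalities persist on that closure. By Urysohn's lemma, both coordinate projections are injective on it. This proves the claim.

**Step 2: local approximation.** Let $(b,w,U')$ be a $\delta$-chart with $U'\subset U$ and $\delta\le0.01$. Put $m=ab^*\in A$, so that $\|m-vw^*\|\le0.03$. Choose a continuous $\kappa\colon[0,\infty)\to[0,1]$ that vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$. The section
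$$n(\gamma)=\kappa(|m(\gamma)|)\,m(\gamma)\qquad(\gamma\in G_2)$$
is continuous and compactly supported, so $n\in A$.

In the basis $(f_x)$, the matrix of $n$ is obtained by applying the same cut-off to the entries of $m$. It vanishes wherever the monomial matrix $vw^*$ vanishes. Hence $\|n\|\le\|m\|\le2$.

Let $y\in U'\cap O_1$. Then $we_y$ is a unimodular multiple of some $f_x$, and $\|mwe_y-ve_y\|\le0.03$. Therefore
$$nwe_y=\langle f_{\theta y},ab^*we_y\rangle f_{\theta y}.$$
Since $\|b^*we_y-e_y\|\le\delta$, this coefficient is within $2\delta$ of $a_{\theta y,y}$. As $\theta$ is injective, $\|(nw\rho-t)1_{U'}\|\le2\delta$. Thus $c=nb\rho\in A$ satisfies $\|(c-t)1_{U'}\|\le4\delta$.

**Step 3: gluing.** By Step 2, we can cover $\operatorname{supp}\rho$ by finitely many open sets $U_j\subset U$ for which there are $c_j\in A$ with $\|(c_j-t)1_{U_j}\|\le4\delta$. Choose real $\rho_j\in C_c(U_j)$ with $\sum\rho_j^2\le1$, with equality on $\operatorname{supp}\rho$.

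By Step 1 and Tietze's theorem, there are real $\sigma_j\in D_2$ with $\sum\sigma_j^2\le1$ and $\sigma_j\circ\theta=\rho_j$ on $\operatorname{supp}\rho$. Then $t=\sum\sigma_jt\rho_j$. Writing the sum below as a row times a diagonal matrix times a column gives
$$\Bigl\|t-\sum_j\sigma_jc_j\rho_j\Bigr\|=\Bigl\|\sum_j\sigma_j(t-c_j)1_{U_j}\rho_j\Bigr\|\le4\delta.$$
Since $\delta$ is arbitrarily small, $t\in A$. ∎

## 6. Locally inner automorphisms and the proof of Theorem B

The next proposition holds for every Cartan subalgebra $D\subset A$.

**Proposition 8.** *The automorphisms that are locally inner on $D$ form a group, whose image in $\operatorname{Out}(A)$ is abelian. There is a homomorphism from this group to $\check H^2(X;\mathbb Z)$ with kernel $\operatorname{Inn}(A)\,T_D$.*

*Proof.* The space $\mathcal L_\alpha$ is a Hilbert $D$-module with inner product $w^*w'$. For $w\in\mathcal L_\alpha$, the element $ww^*$ commutes with $\alpha(D)$, so $ww^*=\alpha(d)$ for some $d\in D$. Put $d'=w^*w$. Then $wd=ww^*w=wd'$. This gives $d'(d-d')=0$ and $\alpha(d(d-d'))=w(d-d')w^*=0$. So $d=d'$, and polarization gives
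$$w'w^*=\alpha(w^*w')\qquad(w,w'\in\mathcal L_\alpha).\tag{6}$$
In particular $w'(w^*w)=w(w^*w')$. So if $\alpha$ is locally inner, then $\mathcal L_\alpha$ has one-dimensional fibres. It is then the module of $C_0$-sections of a Hermitian line bundle $L_\alpha$ over $X$. Also, $\mathcal L_\alpha A$ spans a dense subspace of $A$, by (6).

Let $\alpha,\beta$ be locally inner. For $w\in\mathcal L_\alpha$ we have $\alpha^{-1}(w^*)\in\mathcal L_{\alpha^{-1}}$, so $\alpha^{-1}$ is locally inner by (6). The map $w\otimes v\mapsto\alpha(v)w$ from $\mathcal L_\alpha\otimes_D\mathcal L_\beta$ to $\mathcal L_{\alpha\beta}$ preserves inner products. So $\alpha\beta$ is locally inner and $L_{\alpha\beta}\cong L_\alpha\otimes L_\beta$. The required homomorphism is $\alpha\mapsto c_1(L_\alpha)$.

If $\alpha\in\operatorname{Ad}u\circ T_D$, then $\mathcal L_\alpha=uD$ is trivial. Conversely, let $\iota\colon D\to\mathcal L_\alpha$ be a unitary module isomorphism. Then $da\mapsto\iota(d)a$ extends to a unitary of the Hilbert module $A$, that is, to a unitary $u\in M(A)$. It satisfies $\alpha(d)u=ud$ for $d\in D$. This identifies the kernel.

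It remains to show that $\alpha$ and $\beta$ commute modulo inner automorphisms. The formula
$$u\bigl(\beta(w)va\bigr)=\alpha(v)wa\qquad(w\in\mathcal L_\alpha,\ v\in\mathcal L_\beta,\ a\in A)$$
preserves $A$-valued inner products, and both sides span dense subspaces. So it defines a unitary $u\in M(A)$.

By partitions of unity, $A$ is the closed span of elementary elements $n$ with the following two properties.

* $n=n_0d$, where $n_0$ is elementary, $d\in D$ and $n_0^*n_0d=d$.
* Each of $\mathcal L_\alpha,\mathcal L_\beta$ contains a section of modulus one on $s(\operatorname{supp}n)$, and a section of modulus one on $r(\operatorname{supp}n)$.

Take such an $n$, and let $w_1,w_2\in\mathcal L_\alpha$ be the two sections. By (F1), $d'=w_2^*\alpha(n_0)w_1n_0^*$ commutes with $D$, so $d'\in D$. We have $w_2^*\alpha(n)w_1=d'n$. Hence (6) gives $\alpha(n)=w_3nw_1^*$, where $w_3=w_2d'\in\mathcal L_\alpha$. Similarly $\beta(n)=v_3nv_1^*$ with $v_1,v_3\in\mathcal L_\beta$. Therefore
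$$u\,\beta\alpha(n)\,u^*=\bigl(u\beta(w_3)v_3\bigr)\,n\,\bigl(u\beta(w_1)v_1\bigr)^*=\alpha(v_3)w_3\,n\,\bigl(\alpha(v_1)w_1\bigr)^*=\alpha\beta(n).$$
So $\operatorname{Ad}u\circ\beta\alpha=\alpha\beta$. ∎

**Proof of Theorem B.** Lemma 1(i) gives (a) ⇒ (b) for every $A$. If $A$ is simple, Lemmas 5 and 7, applied to $(D_1,D_2)$ and to $(D_2,D_1)$, give (b) ⇒ (c). Under (S), Lemmas 6 and 7 give (a) ⇒ (c) in the same way.

Assume (c), and let $(h_n)$ be a central sequence in $D_1$. The set of $d\in D_2$ with $\operatorname{dist}(h_nd,D_2)\to0$ is a closed ideal of $D_2$. It contains $vv^*$ for each intertwiner $v$, because $h_nvv^*-vh_nv^*\to0$. So it is all of $D_2$. By symmetry, (b) follows.

Still assuming (c), let $\lambda\in T_{D_1}$. For an intertwiner $v$ put $w=\lambda(v)v^*vv^*$. For $d\in D_2$,
$$\lambda(d)w=\lambda(dvv^*v)v^*=\lambda(v)(v^*dv)v^*=wd,\qquad w^*w=(vv^*)^4.$$
So $\lambda$ is locally inner on $D_2$. If $\check H^2(X_2;\mathbb Z)=0$, Proposition 8 gives $[\lambda]\in\overline T_{D_2}$. By symmetry, (a) follows when both cohomology groups vanish. ∎

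## 7. Proof of Theorem A

By Proposition 8, it suffices to show that $\alpha$ is locally inner on $D$ whenever $[\alpha]\in Z(\overline T_D)$. Put
$$\Omega=\{y\in X:(w^*w)(y)>0\text{ for some }w\in\mathcal L_\alpha\}.$$
This set is open. It is also invariant. Indeed, if $w\in\mathcal L_\alpha$ and $n$ is elementary, then $w'=\alpha(n)wn^*$ lies in $\mathcal L_\alpha$ by (F1), and $w'^*w'=n(w^*w)(n^*n)n^*$.

We show that $y_0\in\Omega$ if $y_0$ is free or if (S) holds. This gives $\Omega=X$ in both cases of the theorem. Fix a dense free orbit $O$.

**Step 1: a local map.** We have $\overline T_{\alpha(D)}=[\alpha]\overline T_D[\alpha]^{-1}=\overline T_D$. By Theorem B there is an intertwiner $v$ from $D$ to $\alpha(D)$ with $(v^*v)(y_0)>0$. After multiplying on the right by an element of $D$, we may assume that $v^*v=1$ on a relatively compact open neighbourhood $U$ of $y_0$.

Since $vv^*\in\alpha(D)$, the state $d\mapsto(v^*\alpha(d)v)(y)$ of $D$ is multiplicative for each $y\in U$. So there is a continuous map $\theta\colon U\to X$ with
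$$(v^*\alpha(d)v)(y)=d(\theta y)\qquad(d\in D,\ y\in U).\tag{7}$$

**Step 2: $\theta$ moves points along a compact set of arrows.** By Lemma 1(ii), we can apply Lemma 2 with $\Theta=\alpha$, $a=v$ and $\varepsilon=1/(2\|v\|)$. For $y\in U$, evaluate $\omega_y$ on $v^*(vh_y-\alpha(h_y)v)$. This gives $|1-h_y(\theta y)|\le1/2$. So there is an arrow $\gamma_y$ from $y$ to $\theta y$ in the compact set $C\cup\overline U$.

**Step 3: $\gamma_y$ converges as $y\to y_0$ within $O\cap U$.** Every cluster point is an arrow from $y_0$ to $\theta y_0$. If $y_0$ is free, there is only one such arrow, and we are done.

Suppose instead that (S) holds. Represent $A$ faithfully and irreducibly on $\ell^2(O)$, with basis $(e_y)$. For $y\in O\cap U$ we have $\theta y\in O$. By (7) and (F3),
$$\langle ve_y,\alpha(a)ve_y\rangle=\omega_{\theta y}(a)\qquad(a\in A).$$
By uniqueness of the GNS representation, $\alpha=\operatorname{Ad}W$ for a unitary $W$ on $\ell^2(O)$. The same formula then shows that $W^*ve_y\in\mathbb Te_{\theta y}$ for all $y\in O\cap U$.

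Let $c$ be a cocycle. Then $\lambda_c=\operatorname{Ad}V$ for a diagonal unitary $V$ with $V(r\gamma)\overline{V(s\gamma)}=c(\gamma)$. The unitary $u=WVW^*V^*$ implements an inner automorphism, so $u\in M(A)$ by irreducibility. Hence
$$b=v^*u\lambda_c(v)=v^*WVW^*vV^*$$
belongs to $A$. For $y\in O\cap U$,
$$E(b)(y)=V(\theta y)\overline{V(y)}=c(\gamma_y).$$
So $c$ takes the value $E(b)(y_0)$ at every cluster point. As $c$ is arbitrary, (S) shows that there is only one cluster point.

**Step 4: conclusion.** Let $\gamma=\lim\gamma_y$. Choose an elementary $n$ with $|n|=1$ near $\gamma$. Choose a real $\rho\in C_c(U)$ with $\rho(y_0)=1$ and with support so small that $|n(\gamma_y)|=1$ for $y\in O\cap\operatorname{supp}\rho$. Put $w=\alpha(n^*)v\rho$.

For $d\in D+\mathbb C1$, the element $w^*\alpha(d)w=\rho v^*\alpha(ndn^*)v\rho$ lies in $D$. By (7) it agrees with $\rho^2d$ on $O$, and hence everywhere. Expanding the product now gives
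$$(\alpha(d)w-wd)^*(\alpha(d)w-wd)=0\qquad(d\in D).$$
So $w\in\mathcal L_\alpha$ and $w^*w=\rho^2$. Thus $y_0\in\Omega$. ∎

## 8. Proof of Theorem C

Suppose that $A$ is unital, $X$ is totally disconnected, and a Cartan subalgebra $D_2$ is locally inner conjugate to $D$. An intertwiner $v$ identifies the ideals $\overline{v^*vD}$ and $\overline{vv^*D_2}$. So the spectrum of $D_2$ is also totally disconnected. Partition it into finitely many clopen sets, each contained in the open support of some $vv^*$. After cutting down and normalizing, we obtain intertwiners $v_1,\dots,v_l$ that are partial isometries, with
$$\sum_jv_jv_j^*=1,\qquad q_j:=v_j^*v_j\in D.\tag{8}$$

**(1)** We show that in the graph case every such $D_2$ is unitarily conjugate to $D$. Let $\mathcal S$ be the type semigroup: the monoid of finite tuples of projections of $D$, modulo equidecomposability by partial isometries that normalize $D$.

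Let $M_{\mathcal E}$ be the graph monoid. It is generated by the vertices, with the relations that each non-sink equals the sum of the targets of the edges leaving it. Let $V(A)$ be the Murray–von Neumann semigroup. Sending a vertex to its projection gives homomorphisms
$$M_{\mathcal E}\longrightarrow\mathcal S\longrightarrow V(A).$$
The first is onto, since every projection of $D$ is an orthogonal sum of projections $S_\mu S_\mu^*$. The composite is an isomorphism by [AMP, Theorems 3.5 and 7.1]. So the second map is injective.

By (8), the tuple $(q_1,\dots,q_l)$ is therefore equidecomposable with $1$. That is, there are partial isometries $n_{jk}$ normalizing $D$ with
$$\sum_kn_{jk}n_{jk}^*=q_j,\qquad\sum_{j,k}n_{jk}^*n_{jk}=1.$$
The intertwiners $v_jn_{jk}$ have initial projections partitioning $1$ in $D$, and final projections partitioning $1$ in $D_2$. So their sum $u$ is a unitary with $uDu^*=D_2$.

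If $[\alpha]\in N(\overline T_D)$, then $\overline T_{\alpha(D)}=\overline T_D$. Both $D$ and $\alpha(D)$ satisfy (S), so Theorem B applies and $\alpha(D)=uDu^*$ for a unitary $u$. Conversely, $\operatorname{Aut}(A;D)$ normalizes $T_D$. This identifies $N(\overline T_D)$. The assertion about central sequences follows in the same way from (b) ⇒ (c).

**(2)** Let $[\alpha]\in N(\overline T_D)$. By Theorem B we have (8) for $D_2=\alpha(D)$. Let $V_\alpha$ be the row $(v_1,\dots,v_l)$ and put $q=\operatorname{diag}(q_j)$. Then $\Phi_\alpha(a)=V_\alpha^*\alpha(a)V_\alpha$ is an isomorphism of Cartan pairs
$$(A,D)\longrightarrow\Bigl(qM_l(A)q,\ \bigoplus_jq_jD\Bigr).$$

There are countably many possible $q$. For each of them, the Weyl groupoid of the target has countably many compact open subsets. The groupoid isomorphism induced by $\Phi_\alpha$ is determined by the images of finitely many compact open bisections that generate a basis of $G$. So only countably many restrictions $\Phi_\alpha|_D$ occur.

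If $\alpha$ and $\beta$ give the same $q$ and the same restriction, then $\beta=\operatorname{Ad}(V_\beta V_\alpha^*)\circ\alpha$ on $D$. Hence $[\beta]\in[\alpha]\overline T_D$. ∎

## 9. The hypotheses are needed

All three examples come from untwisted groupoids that satisfy the hypotheses of Komura's theorem. So in each of them $T_D$ is maximal abelian in $\operatorname{Aut}(A)$. In none of them is $\overline T_D$ maximal abelian in $\operatorname{Out}(A)$.

**Example 1 (primeness).** Let $Y$ be the Cantor set, $A=C(Y,M_2)$ and $D=C(Y,\mathbb C^2)$. The groupoid is principal and ample, and $\overline T_D$ is trivial. Its centralizer $\operatorname{Out}(A)$ contains $\operatorname{Homeo}(Y)$.

**Example 2 (condition (S) for non-simple algebras).** Let $\Gamma$ be the alternating group on five letters, and put $H=\bigoplus_{n\in\mathbb N}\ell^2(\Gamma)$. Let $L_g$ be left translation by $g$ on every summand. Put
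$$A=\mathcal K(H)+\operatorname{span}\{L_g:g\in\Gamma\},\qquad D=c_0(\Gamma\times\mathbb N)+\mathbb C1.$$
Then $A$ is prime, and $D$ is a Cartan subalgebra with countable spectrum. The isotropy group at $\infty$ is $\Gamma$.

Each element of $T_D$ is $\operatorname{Ad}V$ for a diagonal unitary $V=\bigoplus V_n$. The map $g\mapsto(VL_gV^*L_g^*)(\infty)$ is a character of $\Gamma$, so it is trivial. Hence the $V_n$ are asymptotically scalar.

Let $W=\bigoplus w_n$, where the $w_n$ are unitaries commuting with left translations. Then $\operatorname{Ad}W$ preserves $A$, and $WVW^*V^*\in1+\mathcal K(H)$. So $[\operatorname{Ad}W]\in Z(\overline T_D)$. Constant sequences of right translations embed $\Gamma$ in $Z(\overline T_D)$, since a nontrivial right translation does not belong to $A$. The centralizer is therefore not abelian.

**Example 3 (the cohomological obstruction).** Let $R$ be a minimal translation of $\mathbb T^2$, and put $B=C(\mathbb T^2)\rtimes_R\mathbb Z$. Let $A=B\otimes\mathcal K$ and $D=C(\mathbb T^2)\otimes c_0$. Then $A$ is simple and the groupoid is principal.

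Let $L$ be a nontrivial Hermitian line bundle on $\mathbb T^2$. Since $R$ is homotopic to the identity, $R^*L\cong L$. A choice of unitary isomorphism makes the module of sections $\Gamma(L)$ equivariant. Then $(\Gamma(L)\rtimes\mathbb Z)\otimes\mathcal K$ is an $A$–$A$ imprimitivity bimodule.

For separable stable $A$, every such bimodule is isomorphic to $A$ with the left action twisted by some $\alpha\in\operatorname{Aut}(A)$ [BGR, Corollary 3.5]. The $D$-central vectors of this bimodule form $\mathcal L_\alpha$, and they include the full module $\Gamma(L)\otimes c_0$. So $\alpha$ is locally inner on $D$ and $c_1(L_\alpha)\ne0$. By Proposition 8, $[\alpha]\in Z(\overline T_D)\setminus\overline T_D$.

## References

[AMP] P. Ara, M. A. Moreno, E. Pardo, *Nonstable K-theory for graph algebras*, Algebr. Represent. Theory 10 (2007); arXiv:math/0412243.

[BK] H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.

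[BGR] L. G. Brown, P. Green, M. A. Rieffel, *Stable isomorphism and strong Morita equivalence of C\*-algebras*, Pacific J. Math. 71 (1977).

[Co] A. Connes, *Outer conjugacy classes of automorphisms of factors*, Ann. Sci. École Norm. Sup. 8 (1975).

[CHS1] R. Conti, J. H. Hong, W. Szymański, *Endomorphisms of graph algebras*, J. Funct. Anal. 263 (2012); arXiv:1101.4210.

[CHS2] R. Conti, J. H. Hong, W. Szymański, *The Weyl group of the Cuntz algebra*, arXiv:1110.4476.

[CHS3] R. Conti, J. H. Hong, W. Szymański, *On conjugacy of MASAs and the outer automorphism group of the Cuntz algebra*, arXiv:1308.3840.

[Cu] J. Cuntz, *Automorphisms of certain simple C\*-algebras*, in Quantum Fields – Algebras, Processes, Springer, 1980.

[K1] F. Komura, *Weyl groups of groupoid C\*-algebras*, arXiv:2409.04906.

[K2] F. Komura, *Cartan-preserving \*-automorphism groups: realization and obstructions for compact abelian groups*, arXiv:2607.18844.

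[R] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008).

[ST] J. Špakula, A. Tikuisis, *Relative commutant pictures of Roe algebras*, Comm. Math. Phys. 365 (2019).

[SW] J. Špakula, R. Willett, *On rigidity of Roe algebras*, Adv. Math. 249 (2013).

[WW] S. White, R. Willett, *Cartan subalgebras in uniform Roe algebras*, Groups Geom. Dyn. 14 (2020); arXiv:1808.04410.
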